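# Double shadows and radiating Letelier–AdS black holes in Kalb–Ramond gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The charged anti-de Sitter (AdS) black hole (BH) with a cloud of strings (CoS) in Kalb–Ramond (KR) gravity is static and spherical, and its geodesics cannot separate the Lorentz-violating parameter $\ell$ from the string parameter $\alpha$. We remove both limitations. We prove that, for a twist-free KR vacuum, the full field equations are equivalent to Einstein's equations for a second metric. This gives exact charged BHs with an arbitrary angular distribution of strings, and exact neutral solutions that emit gravitational waves. The latter exist for all future retarded time and relax exponentially to a unique static BH, for arbitrarily large initial data. We then show that one polarization of light propagates on the second metric. Every static BH in the family therefore casts two circular shadows, whose radii have the exact ratio $\sqrt{1-\ell}$, whatever the mass, charge, cosmological constant or string distribution. Under stated astrophysical assumptions, the accompanying time delay and the polarization of M87* give the estimate $|\ell|\lesssim3\times10^{-13}$, independently of $\alpha$.

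## 1. Introduction

The Event Horizon Telescope (EHT) has measured both the size of the emission ring of M87* [1] and its linear polarization [2]. These data test general relativity (GR) in strong fields, and with it local Lorentz invariance.

One model of spontaneous Lorentz symmetry breaking gives a vacuum expectation value to a KR two-form coupled to the Ricci tensor [3]. Its neutral and charged BHs were found in Refs. [4,5]. Ahmed, Al-Badawi and Sakallı [6] added Letelier's CoS [7] and studied the spherical metric with lapse

$$
f(r)=\frac{1-\alpha}{1-\ell}-\frac{2M}{r}+\frac{Q_{\rm eff}^2}{r^2}-\frac{\Lambda_{\rm eff}}{3}r^2,\qquad Q_{\rm eff}=\frac{Q}{1-\ell},\quad \Lambda_{\rm eff}=\frac{\Lambda}{1-\ell}. \tag{1}
$$

From its shadow they obtained $0.889\lesssim(1-\ell)/(1-\alpha)\lesssim1.056$. Later work added magnetic charge [8] and statistical fits to timing and imaging data [9,10], with shadow limits on $\ell$ of order $10^{-1}$. These studies propagate light along null geodesics of the metric. No such calculation can separate $\ell$ from $\alpha$, because at fixed $Q_{\rm eff}$ and $\Lambda_{\rm eff}$ Eq. (1) contains only one combination of them.

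Outside spherical symmetry, slowly rotating KR BHs are known [11]. Exact rotating solutions have been built from an auxiliary Einstein metric in vector bumblebee gravity [12] and in the Palatini version of KR gravity [13]. Our second metric is the algebraic one of Ref. [13]. There, the Einstein form follows from the independent connection. In the metric theory considered here it fails in general, and we compute the obstruction exactly.

Several other ingredients have precedents.

- In GR, static BHs with anisotropic strings appear in Ref. [14]. A Robinson–Trautman [15] equation with the source term of a uniform cloud was derived for a sigma model in Ref. [16].
- Our evolution equation is a twisted Calabi flow. Convergence is known without the twisting term [17], with it in positive genus [18], and in a weak sense more generally [19]. We adapt the energy method of Refs. [17,18] to the sphere with strings.
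- Polarization-dependent shadows occur for photons coupled to the Weyl tensor or to a bumblebee vector [20]. Polarimetry is also an established test of Lorentz invariance [21].

To our knowledge, the equivalence theorem, the nonspherical and radiating KR solutions, and the double KR shadow are new. Section 2 presents the solutions, Section 3 their optics, and Sections 4 and 5 their orbits and frequencies. The Appendix contains the action and the longer proofs.

## 2. Letelier–AdS BHs without spherical symmetry: background geometry

We set $8\pi G=c=1$, use signature $(-,+,+,+)$, and write $s=1-\ell>0$. The action is Eq. (A1).

### 2.1 Cloud of strings and KR vacuum

Consider a block-diagonal metric

$$
g=h_{ab}(x,y)\,dx^adx^b+q_{AB}(x,y)\,dy^Ady^B,\qquad \partial_A\det h=0, \tag{2}
$$

where $h$ is Lorentzian, $q$ is Riemannian, and both blocks are two-dimensional. No symmetry is assumed. Let $e$ be the area form of $h$, and take

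$$
B=\frac{|b|}{\sqrt2}\,e,\qquad F=E(x)\,e,\qquad \rho=\frac{\mu(y)}{\sqrt{\det q}} . \tag{3}
$$

Here $\rho$ is the energy density of strings whose world sheets are the surfaces $y=\text{const}$. The condition on $\det h$ says both that $dB=0$ and that these sheets are extremal.

**Theorem 1.** *The fields (2)–(3) solve the metric, KR, Maxwell and string equations if and only if the metric*

$$
\tilde g=h+(1-\ell)\,q \tag{4}
$$

*satisfies the Einstein–Maxwell equations with strings,*

$$
\tilde G_{\mu\nu}+\Lambda_{\rm eff}\,\tilde g_{\mu\nu}=-\frac{\rho}{s}\,h_{\mu\nu}+E^2\,(s\,q_{\mu\nu}-h_{\mu\nu}),\qquad \partial_a\big(E\sqrt{\det q}\big)=0, \tag{5}
$$

*and the Lagrange multiplier is $\lambda=2\ell\Lambda_{\rm eff}/b^2$.*

The theorem is exact in $\ell$ and is proved in Appendix A.1.

### 2.2 Static and radiating solutions

Let $\gamma_0$ be the unit round metric on $S^2$, and let $\langle\cdot\rangle$ denote the average with respect to it. We describe the cloud by any smooth function $\sigma_0(y)\ge0$ with $\alpha=\langle\sigma_0\rangle\in(0,1)$.

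Let $\gamma=e^{2\varphi(u,y)}\gamma_0$ have area $4\pi$, Gaussian curvature $K$ and Laplacian $\Delta$. Put $\sigma=e^{-2\varphi}\sigma_0$, $\rho=\sigma/r^2$, $E=Q_{\rm eff}/r^2$, and

$$
ds^2=-f\,du^2-2\,du\,dr+r^2\gamma,\qquad 
f=\frac{K-\sigma}{1-\ell}+2r\,\partial_u\varphi-\frac{2M}{r}+\frac{Q_{\rm eff}^2}{r^2}-\frac{\Lambda_{\rm eff}}{3}r^2 . \tag{6}
$$

Since $\det h=-1$, Theorem 1 applies. Appendix A.2 shows that Eq. (5) reduces to

$$
12M(1-\ell)^2\,\partial_u\varphi=\Delta(K-\sigma),\qquad Q\,\partial_u\varphi=0 . \tag{7}
$$

If $\partial_u\varphi=0$, then $K-\sigma$ is constant, and the Gauss–Bonnet theorem fixes its value. With $dt=du+dr/f$ we obtain the static charged family

$$
ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2\gamma,\qquad K=1-\alpha+\sigma, \tag{8}
$$

where $f(r)$ is given by Eq. (1). Every metric of area $4\pi$ with $K\ge1-\alpha$ thus occurs as a horizon shape.

If $\partial_u\varphi\neq0$, the solution is neutral and generically radiates. Its transverse tidal field contains a $1/r$ term proportional to the trace-free Hessian of $\partial_u\varphi$.

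**Theorem 2.** *Let $M>0$ and $Q=0$. For every $\sigma_0$ as above and every smooth initial $\varphi$ with $\langle e^{2\varphi}\rangle=1$, Eq. (7) has a smooth solution for all $u\ge0$. It converges exponentially, with all derivatives, to a solution of $K-\sigma=1-\alpha$. For each $\sigma_0$ this limiting equation has exactly one solution.*

The proof is in Appendix A.3. The limiting equation does not involve $Q$, so each string distribution also determines exactly one horizon shape in the charged family (8).

Some limiting cases are as follows.

- For $\sigma_0\equiv\alpha$ and $\varphi=0$, we recover the BH of Ref. [6].
- For $\sigma_0\equiv\alpha$ and $Q=0$, that BH is the end state of every solution (6) with $M>0$.
- For $\sigma_0=0$, Eqs. (6)–(7) remain valid and give radiating versions of the BH of Ref. [4].
- For $\sigma_0=\ell=0$, they reduce to Robinson–Trautman solutions of GR.

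## 3. Geometric properties

The charged KR solution is built with an interaction $\eta(B^{\mu\nu}F_{\mu\nu})^2$, where $\eta=\ell/(2b^2)$ [5]. This term also acts on light, whether or not the BH is charged. We treat light as a test field. This is exact at linear order for $Q=0$. For $Q\ne0$ it neglects mixing with metric and KR perturbations, as does Ref. [6].

### I. Effective potentials of the two polarizations

The Maxwell equation that follows from (A1) is

$$
\nabla_\nu\Big(F^{\mu\nu}+\frac{\ell}{2}\,e^{\mu\nu}e^{\kappa\lambda}F_{\kappa\lambda}\Big)=0 . \tag{9}
$$

For a wave with covector $k$ and polarization $a$, define $w^\mu=e^{\mu\nu}k_\nu$. Then $w\cdot k=0$ and $w^2=-h^{\mu\nu}k_\mu k_\nu$. At leading eikonal order,

$$
k^2a^\mu-(k\cdot a)\,k^\mu+\ell\,(w\cdot a)\,w^\mu=0 . \tag{10}
$$

Contracting with $w$ gives $(k^2+\ell w^2)(w\cdot a)=0$, and $k^2+\ell w^2=s\,\tilde g^{\mu\nu}k_\mu k_\nu$. Apart from pure gauge, there are two waves:

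- The *ordinary* wave has $w\cdot a=0$ and is null for $g$.
- The *extraordinary* wave has $a\propto w$ and is null for the metric $\tilde g$ of Theorem 1.

On the static background (8), the two waves decouple exactly at all frequencies. Let $\epsilon_{AB}$ be the area form of $\gamma$. The potential $A_A=\epsilon_A{}^B\partial_B\psi_o$ has $F_{ab}=0$, so it obeys the usual Maxwell equation. For the potential $A_a=e_a{}^b\partial_b\psi_e$, the extra term in Eq. (9) multiplies $F^{ab}$ by $s$ and leaves $F^{aA}$ unchanged. Substitution gives

$$
-\frac1f\,\partial_t^2\psi_i+\partial_r(f\,\partial_r\psi_i)+\frac{\Delta\psi_i}{n_i\,r^2}=0,\qquad n_o=1,\quad n_e=1-\ell . \tag{11}
$$

The transverse electric field of $\psi_o$ is perpendicular to the angular wave vector, and that of $\psi_e$ is parallel to it. In the image, the ordinary wave is therefore polarized tangentially and the extraordinary wave radially.

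Along a ray, $\omega=-k_t$ and $L^2=\gamma^{AB}k_Ak_B$ are conserved. The second statement holds even if $\gamma$ has no Killing vector, because the ray Hamiltonian depends on the angular variables only through $L^2$. Hence

$$
\dot r^2+V_{\rm eff}^{(i)}=\omega^2,\qquad V_{\rm eff}^{(i)}=\frac{L^2}{n_i}\,\frac{f(r)}{r^2}. \tag{12}
$$

### II. Photon sphere and BH shadows

Both potentials have their maximum outside the horizon at the larger root of $2f=rf'$. This is the radius found in Ref. [6],

$$
r_s=\frac{3M}{2}\,\frac{1-\ell}{1-\alpha}\left[1+\sqrt{1-\frac{8Q^2(1-\alpha)}{9M^2(1-\ell)^3}}\right]. \tag{13}
$$

A static interferometer at $r_O>r_s$ measures the transverse wave number $L/r_O$ and the frequency $\omega/\sqrt{f(r_O)}$. Their ratio is the direction cosine $R/r_O$ assigned to the wave, so the apparent radius is $R=(L/\omega)\sqrt{f(r_O)}$. This agrees with the definition in Ref. [6]. It refers to wave fronts, whose normal differs from the ray direction for the extraordinary wave.

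By Eq. (12), critical rays have $L/\omega=\sqrt{n_i}\,r_s/\sqrt{f(r_s)}$, in every angular direction. We have thus shown the following.

**Theorem 3.** *Every BH in the family (8), seen by any static observer outside the photon sphere, casts two concentric circular shadows with radii*

$$
R_o=r_s\sqrt{\frac{f(r_O)}{f(r_s)}},\qquad R_e=\sqrt{1-\ell}\;R_o . \tag{14}
$$

*Consequently,*

$$
\boxed{\;\ell=1-\left(R_e/R_o\right)^2\;} \tag{15}
$$

*independently of $M$, $Q$, $\Lambda$, $\alpha$, the string distribution and the observer's position.*

The shadow of Ref. [6] is the ordinary one. Against a bright background, the annulus between the two edges is completely polarized, radially if $\ell>0$ and tangentially if $\ell<0$.

For $Q=\Lambda=0$ and $r_O\to\infty$,

$$
R_o=3\sqrt3\,M\,\frac{1-\ell}{1-\alpha},\qquad R_e=3\sqrt3\,M\,\frac{(1-\ell)^{3/2}}{1-\alpha}. \tag{16}
$$

If in addition the cloud is uniform and $\alpha=\ell$, the metric is exactly Schwarzschild. It passes every geodesic test, yet its shadow is still split.

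### III. Time delay and EHT constraint

For small $\ell$, the splitting is more easily detected as a delay. Every ray projects to a geodesic of $\gamma$. Let $\Phi$ be the length of this projection, and let $T_i(\Phi)$ be the travel time between fixed emission and observation radii along one family of rays.

The metric $\tilde g$ differs from $g$ only by a factor $\sqrt s$ in angular lengths, so $T_e(\Phi)=T_o(\sqrt s\,\Phi)$. The Hamilton–Jacobi relation gives $dT_o/d\Phi=L/\omega$. In the observer's proper time, the ordinary wave therefore lags by

$$
\delta T=\int_{\sqrt{1-\ell}\,\Phi}^{\Phi}R(\Phi')\,d\Phi'=\frac{\ell}{2}\,R\,\Phi+O(\ell^2), \tag{17}
$$

where $R(\Phi')$ is the apparent radius of the ordinary ray.

Let $I,Q_r,U_r,V$ be the Stokes parameters referred to the radial direction in the image. The combination $U_r+iV$ is the cross-correlation of the two waves, so it acquires a phase $2\pi\nu\,\delta T$ at frequency $\nu$. Averaging a flat spectrum over a band of width $\delta\nu$ gives, for each emitting element,

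$$
|U_r|\le\frac{I}{\pi\,\delta\nu\,|\delta T|}.
$$

The EHT reports the image coefficient $\beta_2=\int(Q_r+iU_r)\big/\int I$ [2,22]. Blurring with a circular beam only inserts a real weight of modulus at most one in the numerator. Summing over incoherent emitters, we find to leading order in $\ell$

$$
|\ell|\le\frac{2}{\pi\,\delta\nu\,(R\Phi)_{\min}\,|{\rm Im}\,\beta_2|}. \tag{18}
$$

For M87* in 2017, $0.04\le|\beta_2|\le0.07$ and $-163^\circ\le\arg\beta_2\le-129^\circ$ [2]. Hence $|{\rm Im}\,\beta_2|>0.011$, with $\delta\nu\simeq2$ GHz. A ring radius of $21\,\mu$as at 16.8 Mpc [1] corresponds to $R\simeq1.8\times10^5$ s, and $\Phi\simeq\pi/2$ for a disk seen nearly face-on. Taking $(R\Phi)_{\min}=10^5$ s gives

$$
|\ell|\lesssim3\times10^{-13}. \tag{19}
$$

This is a conditional estimate, not a fit to the data. It neglects spin and assumes the stated lower limit on $R\Phi$. It also assumes that ${\rm Im}\,\beta_2$ is not produced by Faraday rotation after the two waves have dephased, and an external Faraday screen has not been excluded for M87*.

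Under these assumptions, Eq. (19) is about eleven orders of magnitude below the shadow-size limits [6,9,10]. Solar System limits [4] are also very tight, but as geodesic tests they constrain only $\ell-\alpha$ when strings are allowed. Cosmological birefringence limits [21] are tighter still, but they assume a background that is uniform over cosmological distances, which the radial vacuum (3) is not.

## 4. Dynamics of neutral test particles

Neutral massive particles follow geodesics of $g$. On the background (8), the specific energy $\mathcal E$ and $\mathcal L^2=r^4\gamma_{AB}\dot y^A\dot y^B$ are conserved, so

$$
\dot r^2+\Big(1+\frac{\mathcal L^2}{r^2}\Big)f(r)=\mathcal E^2 . \tag{20}
$$

Orbits of constant radius have $\mathcal L^2=r^3f'/(2f-rf')$ and $\mathcal E^2=2f^2/(2f-rf')$. They are marginally stable in the radial direction where $rff''+3ff'-2rf'^2=0$.

These expressions involve the cloud only through its mean $\alpha$. The energies and innermost stable radii of Ref. [6] therefore hold for every string distribution.

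## 5. Fundamental frequencies

### I. Radial and vertical frequencies

An orbit of constant radius traverses a geodesic of $\gamma$ at angular speed $\Omega=\sqrt{f'/2r}$. Expanding Eq. (20) gives the radial frequency. A small transverse displacement $\xi$ obeys the Jacobi equation of $\gamma$. Thus

$$
\Omega_r^2=\frac12\Big(ff''-2f'^2+\frac{3ff'}{r}\Big),\qquad \frac{d^2\xi}{dt^2}+\Omega^2\,(1-\alpha+\sigma)\,\xi=0 . \tag{21}
$$

Suppose the cloud is axisymmetric and reflection symmetric. Let its equator have $\gamma$-length $C_{\rm eq}$ and density $\sigma_{\rm eq}$. Then $\Omega_\phi=2\pi\Omega/C_{\rm eq}$, and

$$
\frac{\Omega_\theta}{\Omega_\phi}=\frac{C_{\rm eq}}{2\pi}\sqrt{1-\alpha+\sigma_{\rm eq}} . \tag{22}
$$

An anisotropic cloud thus causes nodal precession without spin. The ratio is the same at every radius and does not depend on $\ell$.

For example, take $\sigma_0=\alpha[1+\delta\,P_2(\cos\theta)]$. To first order in $\delta$, Eq. (8) gives $\varphi=\alpha\delta P_2/(4+2\alpha)$, and so $\Omega_\theta/\Omega_\phi=1-3\alpha\delta/(8+4\alpha)$.

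### II. Relaxation rates

Near the uniform solution, $K-\sigma=1-\alpha-[\Delta_0+2(1-\alpha)]\varphi$ to first order, where $\Delta_0$ is the round Laplacian. By Eq. (7), the multipole $j\ge1$ decays as $e^{-\Gamma_ju}$, with

$$
\Gamma_j=\frac{j(j+1)\,[\,j(j+1)-2+2\alpha\,]}{12M(1-\ell)^2},\qquad \frac{\Gamma_3}{\Gamma_2}=\frac{10+2\alpha}{2+\alpha}. \tag{23}
$$

This ratio depends only on $\alpha$, just as the ratio of shadow radii depends only on $\ell$. In principle, the two determine both parameters without knowledge of the mass or distance.

## 6. Summary and conclusions

We have shown that the twist-free sector of metric KR gravity is GR for the metric $\tilde g=h+(1-\ell)q$. The BH of Ref. [6] is the spherical member of an infinite-dimensional family of exact solutions, whose neutral radiating members all relax to static BHs. The same metric $\tilde g$ guides one polarization of light. The resulting double shadow measures $\ell$ independently of the strings, and the associated delay makes polarimetry far more sensitive to $\ell$ than the shadow size.

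Three limits of scope remain. Theorem 2 concerns the family (6) and does not establish stability against general perturbations, a separate question studied for KR BHs in Ref. [23]. Rotation is not covered, because it switches on the twist terms in Eq. (A4). Finally, turning Eq. (19) into an unconditional bound requires polarized radiative transfer with spin and Faraday rotation.

## Appendix

### A.1 Action and field equations

The action is

$$
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12\big(R-2\Lambda+\varepsilon B^{\mu\lambda}B^\nu{}_\lambda R_{\mu\nu}\big)-\tfrac1{12}H^2-\tfrac{\lambda}{2}(B^2+b^2)-\tfrac12F^2-\eta\,(B\cdot F)^2\Big]+S_{\rm CoS}. \tag{A1}
$$

Here $H=dB$ and $F=dA$, and squares and dots denote full contractions. The string action $S_{\rm CoS}$ is minus the world-sheet area, integrated over the strings with the fixed measure $\mu(y)\,d^2y$. The parameters are $\ell=\varepsilon b^2/2$ and $\eta=\ell/(2b^2)$.

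This value of $\eta$ is the one derived in Ref. [5] for the charged solution with constant $\lambda$. Reference [6] denotes this coupling also by $\varepsilon$. For a test field with another value of $\eta$, the splitting and delay in Section 3 hold with $\ell$ replaced by $2\eta b^2$.

**Proof of Theorem 1.** Let $\mathcal V$ be the set of all pairs $(g,B)$ with $B^2=-b^2$ and $B\wedge B=0$. On $\mathcal V$ we have $B=|b|e/\sqrt2$, where $e$ is the area form of a field $\Pi$ of timelike planes, not necessarily integrable. Split $g=h+q$ along $\Pi$ and $\Pi^\perp$, and set $\tilde g=h+sq$. The pairs $(\tilde g,\Pi)$ then parametrize $\mathcal V$ freely.

At fixed $g$, the variations $\delta B\propto B$ and $\delta B\propto *B$ change the two constraints independently. Every variation is therefore a sum of these two and one tangent to $\mathcal V$. We treat the tangent variations first.

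*Step 1: the curvature term on $\mathcal V$.* We have $\varepsilon B^{\mu\lambda}B^\nu{}_\lambda=-\ell h^{\mu\nu}$ and $\sqrt{-\tilde g}=s\sqrt{-g}$. Hence

$$
\sqrt{-g}\,(g^{\mu\nu}-\ell h^{\mu\nu})=\sqrt{-\tilde g}\,\tilde g^{\mu\nu}.
$$

Let $C=\Gamma-\tilde\Gamma$ be the difference of the two Levi-Civita connections. The ratio of the volume elements is constant, so $C^\lambda{}_{\lambda\mu}=0$ and

$$
R_{\mu\nu}=\tilde R_{\mu\nu}+\tilde\nabla_\lambda C^\lambda{}_{\mu\nu}-C^\lambda{}_{\mu\kappa}C^\kappa{}_{\nu\lambda}. \tag{A2}
$$

Write $g=\tilde g+(\ell/s)p$, where $p=sq$ is the $\tilde g$-orthogonal projector onto $\Pi^\perp$. Use a $\tilde g$-orthonormal frame $(\mathbf e_a,\mathbf e_A)$ adapted to the splitting. Since $p^2=p$, the only nonzero components of $\tilde\nabla p$ are

$$
X_{abA}=\tilde\nabla_ap_{bA},\qquad Y_{ABa}=\tilde\nabla_Ap_{Ba}.
$$

Their antisymmetric parts are the twists of the two plane fields:

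$$
X_{[ab]A}=-\tfrac12\tilde g([\mathbf e_a,\mathbf e_b],\mathbf e_A),\qquad Y_{[AB]a}=\tfrac12\tilde g([\mathbf e_A,\mathbf e_B],\mathbf e_a).
$$

From $C^\lambda{}_{\mu\nu}=\frac12g^{\lambda\kappa}(\tilde\nabla_\mu g_{\nu\kappa}+\tilde\nabla_\nu g_{\mu\kappa}-\tilde\nabla_\kappa g_{\mu\nu})$, with the first index then lowered by $\tilde g$, the nonzero components are

$$
C_{Aab}=\ell X_{(ab)A},\quad C_{abA}=-\frac\ell sX_{[ab]A},\quad C_{aAB}=\frac\ell sY_{(AB)a},\quad C_{ABa}=-\ell\,Y_{[AB]a}. \tag{A3}
$$

In $\tilde g^{\mu\nu}C^\lambda{}_{\mu\kappa}C^\kappa{}_{\nu\lambda}$, each symmetric part is contracted with an antisymmetric one and drops out. Up to a divergence, we obtain the identity

$$
\sqrt{-g}\,\big(R-\ell h^{\mu\nu}R_{\mu\nu}\big)=\sqrt{-\tilde g}\,\Big[\tilde R+\frac{\ell^2}{s^2}X_{[ab]A}X^{[ab]A}+\ell^2\,Y_{[AB]a}Y^{[AB]a}\Big]. \tag{A4}
$$

*Step 2: the matter terms on $\mathcal V$.* We have $\eta(B\cdot F)^2=-\frac\ell2F_{ab}F^{ab}$. Each inverse metric on $\Pi^\perp$ contributes a factor $s$ when expressed through $\tilde g$. Therefore

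$$
\sqrt{-g}\,\big[-\tfrac12F^2-\eta(B\cdot F)^2\big]=\sqrt{-\tilde g}\,\big[-\tfrac12F^2+\tfrac\ell2F_{AB}F^{AB}\big], \tag{A5}
$$

with contractions on the right taken with $\tilde g$. Also $\sqrt{-g}\,\Lambda=\sqrt{-\tilde g}\,\Lambda_{\rm eff}$. The metrics induced on a world sheet by $g$ and $\tilde g$ differ by the pullback of $\ell q$, which is quadratic in the tilt of the sheet away from $\Pi$.

*Step 3: tangent variations.* By Steps 1 and 2, the action on $\mathcal V$ is the Einstein–Maxwell–string action of $\tilde g$ plus a remainder. The remainder is at least quadratic in the two twists, $H$, $F_{AB}$ and the tilt. All of these vanish on (2)–(3), so the remainder has zero first variation there.

Varying $\tilde g$ and $A$ therefore gives exactly Eq. (5). Varying $\Pi$ gives no condition. Varying the strings requires extremal sheets, which holds because their mean curvature is proportional to $\partial_A\det h$.

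*Step 4: the two remaining variations.* The forms $B$ and $*B$ are supported on orthogonal planes, and $F\propto B$. So $\delta B\propto*B$ changes none of $B^{\mu\lambda}B^\nu{}_\lambda$, $B^2$ and $B\cdot F$ at first order. As $H=0$, it gives no condition. The variation $\delta B\propto B$ gives

$$
\lambda b^2=\ell\,\big(h^{\mu\nu}R_{\mu\nu}+2E^2\big). \tag{A6}
$$

To evaluate this, contract Eq. (A2) with $h^{\mu\nu}$. Without twist, $C^\lambda{}_{aA}=0$, so both the quadratic term and $C^\lambda{}_{\mu\nu}\tilde\nabla_\lambda h^{\mu\nu}$ vanish. What remains is the divergence of $h^{\mu\nu}C^\lambda{}_{\mu\nu}$. This vector is proportional to the mean curvature of the sheets and is zero.

Hence $h^{\mu\nu}R_{\mu\nu}=h^{\mu\nu}\tilde R_{\mu\nu}$, which equals $2\Lambda_{\rm eff}-2E^2$ by Eq. (5). Equation (A6) becomes $\lambda b^2=2\ell\Lambda_{\rm eff}$. ∎

This multiplier agrees with the value found by direct integration in spherical symmetry [5].

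### A.2 Reduction to the evolution equation

For the ansatz (6), $\tilde g=-f\,du^2-2\,du\,dr+sr^2\gamma$. For arbitrary $f(u,r,y)$, its Ricci tensor has $\tilde R_{rr}=\tilde R_{rA}=0$ and

$$
\begin{aligned}
\tilde R_{uA}&=\partial_A\big(\tfrac12f_r-\varphi_u\big),\qquad \tilde R_{ur}=\tfrac12f_{rr}+\frac{f_r-2\varphi_u}{r},\\
\tilde R_{AB}&=\Big[\frac Ks-(rf)_r+4r\varphi_u\Big]s\gamma_{AB},\\
\tilde R_{uu}-f\tilde R_{ur}&=\frac{\Delta f}{2sr^2}-2(\varphi_{uu}+\varphi_u^2)-f_r\varphi_u+\frac{f_u+2f\varphi_u}{r},
\end{aligned} \tag{A7}
$$

where subscripts on $f$ and $\varphi$ denote derivatives. The Einstein equation in (5) is equivalent to

$$
\tilde R_{ab}=(\Lambda_{\rm eff}-E^2)h_{ab},\qquad \tilde R_{aA}=0,\qquad \tilde R_{AB}=\Big(\Lambda_{\rm eff}+E^2+\frac\rho s\Big)\tilde g_{AB}.
$$

The function $f$ in Eq. (6) satisfies all of these identically, except for $\tilde R_{uu}=f\tilde R_{ur}$. With

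$$
\mathcal K=K-\sigma=e^{-2\varphi}(1-\sigma_0-\Delta_0\varphi),
$$

that equation reads

$$
\frac{\mathcal K_u+2\mathcal K\varphi_u+\Delta\varphi_u}{s\,r}+\frac{\Delta\mathcal K-12Ms^2\varphi_u}{2s^2r^2}+\frac{4Q_{\rm eff}^2\,\varphi_u}{r^3}=0 . \tag{A8}
$$

The first numerator vanishes by the definition of $\mathcal K$, and the other two give Eq. (7). The Maxwell equation again gives $Q\varphi_u=0$.

### A.3 Proof of Theorem 2

Set $\tau=u/(12Ms^2)$, so that $\varphi_\tau=\Delta\mathcal K$. This equation is quasilinear and parabolic, with principal part $-e^{-4\varphi}\Delta_0^2\varphi$, so it has a unique smooth solution for a short time. The area remains $4\pi$, and $\int\mathcal K\,dA=4\pi(1-\alpha)$. Below, "bounded" means uniformly on the interval of existence. Integrals with $dA$ use $\gamma$, while averages and function spaces use $\gamma_0$.

*Step 1: two decreasing quantities.* Let $\mathring\nabla^2$ be the trace-free Hessian, and define

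$$
\mathcal C=\int(\mathcal K-1+\alpha)^2dA,\qquad \mathcal F=\big\langle\tfrac12|\nabla\varphi|^2+(1-\sigma_0)\varphi\big\rangle,\qquad \mathcal D[v]=\int\big(|\mathring\nabla^2v|^2+\sigma|\nabla v|^2\big)dA .
$$

On a closed surface, Bochner's formula gives

$$
\int(\Delta v)^2dA=2\int\big(|\mathring\nabla^2v|^2+K|\nabla v|^2\big)dA. \tag{A9}
$$

Using this and $\mathcal K_\tau=-\Delta\varphi_\tau-2\mathcal K\varphi_\tau$, we find

$$
\frac{d\mathcal C}{d\tau}=\int\big[-2(\Delta\mathcal K)^2+4\mathcal K|\nabla\mathcal K|^2\big]dA=-4\mathcal D[\mathcal K],\qquad 
\frac{d\mathcal F}{d\tau}=-\frac1{4\pi}\int|\nabla\mathcal K|^2dA . \tag{A10}
$$

Both derivatives are nonpositive.

*Step 2: a bound in $H^2$.* Onofri's inequality [24] states that $\ln\langle e^{2v}\rangle\le\langle|\nabla v|^2\rangle+2\langle v\rangle$ for all $v\in H^1(S^2)$. Put $N=\langle|\nabla\varphi|^2\rangle$. Since $\langle e^{2\varphi}\rangle=1$, this inequality and Jensen's give $-N/2\le\langle\varphi\rangle\le0$. By the Poincaré inequality,

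$$
\mathcal F=\frac N2+(1-\alpha)\langle\varphi\rangle-\big\langle\sigma_0(\varphi-\langle\varphi\rangle)\big\rangle\ge\frac\alpha2N-c_1\sqrt N ,
$$

where $c_1$ depends only on $\sigma_0$. Because $\alpha>0$ and $\mathcal F$ decreases, $\varphi$ is bounded in $H^1$. Onofri's inequality applied to $3\varphi$ then bounds $e^\varphi$ in $L^6$.

The bound on $\mathcal C$ controls $\mathcal Ke^\varphi$ in $L^2$. Hence

$$
\Delta_0\varphi=1-\sigma_0-(\mathcal Ke^\varphi)\,e^\varphi
$$

is bounded in $L^{3/2}$, and $\varphi$ is bounded in $W^{2,3/2}\subset C^0$. The same equation now bounds $\varphi$ in $H^2$.

*Step 3: higher derivatives.* Let $W=e^{2\varphi}$. It is bounded in $H^2$ and bounded away from zero, and $W_\tau=2\Delta_0\mathcal K$ is bounded in $H^{-2}$. Interpolation makes $W$ uniformly Hölder continuous in time with values in $H^{3/2}$, and hence Hölder continuous in space and time.

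Define $\chi$ by $\Delta_0\chi=W-1$ and $\langle\chi\rangle=0$. Then $\chi_\tau=2(\mathcal K-\langle\mathcal K\rangle)$, that is,

$$
\chi_\tau+\frac{\Delta_0^2\chi}{W^2}=\frac{2(1-\sigma_0)}{W}+\frac{|\nabla W|_0^2}{W^3}-2\langle\mathcal K\rangle . \tag{A11}
$$

After an integration by parts in $\langle\mathcal K\rangle$, the right side involves only $W$ and $\nabla W$. It is therefore bounded in every $L^p$ with $p<\infty$.

The interior $L^p$ estimates for linear parabolic equations [25] now bound $\chi_\tau$ and $\nabla^4\chi$ in $L^p$ on time intervals of fixed length. For large $p$, this makes $\nabla W$ Hölder continuous. Schauder estimates then apply to Eq. (A11), and each application gains one derivative. All derivatives of $\varphi$ are thus bounded, so the solution exists for all $\tau\ge0$.

*Step 4: exponential convergence.* We claim that there is a constant $c>0$ such that, at all times, $\mathcal D[v]\ge c\int v^2dA$ whenever $\int v\,dA=0$.

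If not, choose times $\tau_n$ and functions $v_n$ of zero mean and unit norm with $\mathcal D[v_n]\to0$. By Step 3, a subsequence of the metrics converges smoothly. Equation (A9) gives $\|\Delta v_n\|^2\le o(1)+c_2\|\Delta v_n\|$, so $v_n$ is bounded in $H^2$. A weak limit $v$ has zero mean, unit norm and $\mathcal D[v]=0$.

Its gradient is then a conformal Killing field that vanishes on the open set where $\sigma_0>0$. Such a field is holomorphic, so it vanishes everywhere. Thus $v=0$, a contradiction.

Equation (A10) now gives $\mathcal C(\tau)\le\mathcal C(0)e^{-4c\tau}$. Interpolating with the bounds of Step 3, $\mathcal K-1+\alpha$ and hence $\varphi_\tau$ decay exponentially in every $C^m$. So $\varphi$ converges exponentially to a solution of $\mathcal K=1-\alpha$.

*Step 5: uniqueness.* We use an argument of Obata type [26]. Suppose that $\gamma$ and $z^{-2}\gamma$ both satisfy $\mathcal K=1-\alpha$ for the same $\sigma_0$. Then

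$$
z\Delta z-|\nabla z|^2+(1-\alpha)z^2=1-\alpha .
$$

Let $Z=\mathring\nabla^2z$. Differentiating gives $z\,[\nabla\Delta z+2(1-\alpha)\nabla z]=2Z\cdot\nabla z$. Combining this with ${\rm div}\,Z=\frac12\nabla\Delta z+K\nabla z$ and $K=1-\alpha+\sigma$, we obtain

$$
{\rm div}\Big(\frac{Z\cdot\nabla z}{z}\Big)=\frac{|Z|^2+\sigma|\nabla z|^2}{z}.
$$

Integration over the sphere shows that $\mathcal D[z]=0$. As in Step 4, $z$ is constant, and the equation for $z$ then gives $z=1$. ∎
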